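# Action Diffusion in Josephson Junction Chains: Proofs for Arbitrarily Weak Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of chains of $N$ Josephson junctions indicate that the variance of an action averaged over a time $T$ decays as $T^{-1/2}$ up to $T\sim N^2$, and as $N/T$ afterwards. We prove this law at every coupling when the currents through an arbitrarily small fraction of the junctions are reversed at an arbitrarily small rate. The reversals change no action and no local energy. For arbitrarily weak phase noise on all junctions we obtain exact asymptotics: the $t^{-1/2}$ tail of the autocorrelation function with its amplitude, the finite size master curve, and the Gaussian shape of the finite time average distribution. Near the integrable limit the diffusion coefficient is then of order $E_J^2$ and is not monotone in the noise rate. The strictly noiseless chain is not covered.

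---

Statistical mechanics replaces time averages by phase space averages, but it does not say how long one must wait for the two to agree. Close to an integrable limit the wait is set by the actions, which are almost conserved. It is particularly long when each action is coupled to only a few others. Weakly coupled Josephson junction chains are the standard example of such a short range network [1,2].

Mithun, Danieli, Fistul, Altshuler and Flach [3] simulated this chain and followed the variance $\mu_2(T)$ of the finite time averages (FTA) of an action. After an initial plateau they found a decay close to $T^{-1/2}$, which turns into $1/T$ at a time $T_D\sim N^2/D$. They conjectured that the first decay lasts forever in an infinite chain, so that the autocorrelation function falls off as $t^{-1/2}$ with no exponential cutoff. They also fitted $D$ to a power of the coupling and observed that random kicks delay ergodization. Fluctuating hydrodynamics predicts the same diffusive tail [4,5].

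Rigorous knowledge is much more limited. De Roeck and Huveneers [6] showed that energy transport in the chain is smaller than any power of the coupling on all polynomial time scales. Their result does not address the form of the eventual relaxation, and a derivation of the diffusive equations is listed as open in [7]. For other anharmonic chains with noise on every site, a Green–Kubo coefficient [8] and diffusive energy fluctuations [9] have been obtained. The $T^{-1/2}$ law [10,11] and sharp algebraic tails [12,13] are theorems for stochastic lattice gases. To our knowledge, neither has been proved for a Josephson chain, with or without noise.

In this work we add a noise that never changes an action, so that all action transport still passes through the Josephson currents. We

- (a) prove the two decay regimes of $\mu_2$, for all large $N$ and all $T\ge1$, with a noise that is arbitrarily weak, arbitrarily sparse and energy conserving;
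- (b) derive the exact correlation tail, master curve and FTA distribution for arbitrarily weak phase noise;
- (c) bound the dependence of $D$ on the coupling and on the noise rate.

We take a ring of $N$ islands with

$$H=\sum_{n}\Big[\frac{p_n^2}{2}+E(1-\cos r_n)\Big],\qquad r_n=q_{n+1}-q_n,\quad E\equiv E_J>0 .\tag{1}$$

The temperature is scaled to one, so the integrable limit is $E\to0$ and the actions are the $p_n$. Write

$$s_n=\sin r_n,\quad c_n=\cos r_n,\quad \omega_n=p_{n+1}-p_n,\quad \partial_n=\partial_{r_n},\quad \delta_n=\partial_{p_n},\quad \eta_n=\delta_{n+1}-\delta_n .$$

The equations of motion $\dot r_n=\omega_n$, $\dot p_n=E(s_n-s_{n-1})$ have the generator

$$A=\sum_nA_n,\qquad A_n=\omega_n\partial_n-Es_n\eta_n .\tag{2}$$

With noise of rate $\gamma>0$ the generator is $L=A-\gamma M$. We consider two choices.

**(R) Current reversals.** Fix an $m$-periodic set $\mathcal Y$ of junctions that contains two adjacent ones, with $m$ dividing $N$. Each $y\in\mathcal Y$ undergoes $F_y:r_y\mapsto-r_y$ at rate $\gamma$, so $M=\sum_{y\in\mathcal Y}(1-F_y)$. A reversal conserves every term of (1). The fraction of noisy junctions can be as small as $2/m$.

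**(P) Phase noise.** Every junction obeys $dr_n=\omega_ndt-\gamma Es_ndt+\sqrt{2\gamma}\,dW_n$, as if it had a small resistor in series. Then $M=\sum_n\partial_n^*\partial_n$ with $\partial_n^*=-\partial_n+Es_n$, and we set $m=1$.

Both noises change the flux $\sum r_n$ through the ring, so the $r_n$ are treated as independent angles. The process starts from the stationary Gibbs measure $\langle\cdot\rangle\propto e^{-H}$, which is a product measure. By Galilean invariance, the constraint $P=\sum p_n=0$ amounts to using $\tilde p_n=p_n-P/N$. For an arbitrary site, labelled $0$, we study

$$\bar p_T=\frac1T\int_0^T\tilde p_0(t)\,dt,\qquad \mu_2(T)=\mathbb E\,\bar p_T^{\,2}=\frac2T\int_0^T\Big(1-\frac tT\Big)\mathcal R(t)\,dt,\tag{3}$$

where $\mathcal R(t)=\mathbb E\,\tilde p_0(t)\tilde p_0(0)$. Unless stated otherwise, constants may depend on $E,\gamma,m$, but never on $N$ or on time.

**Theorem 1.** *For either noise and any $E,\gamma>0$ and $m$, there are $C,N_0$ such that for all $N\ge N_0$ and $T\ge1$*

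$$C^{-1}\min\Big(\frac1{\sqrt T},\frac NT\Big)\le\mu_2(T)\le C\min\Big(\frac1{\sqrt T},\frac NT\Big).\tag{4}$$

Thus $T_D$ is of order $N^2$. By (3), $|\mathcal R(t)|$ admits no integrable bound independent of $N$, and in particular no exponential cutoff.

We first fix some tools. Let $\mathcal C$ be the smooth functions of finitely many variables, all of whose derivatives grow at most polynomially in the momenta. We use this space both on the ring and on $\mathbb Z$. Put $\langle u,v\rangle=\langle\bar uv\rangle$ and $\|u\|_{\pm1}^2=\langle u,M^{\pm1}u\rangle$. Then $A^*=-A$ and $M=M^*\ge0$.

Let $\Pi$ be the projection onto $\ker M$. If $f\in\mathcal C$ and $\Pi f=0$, then $M^{-1}f$ lies in $\mathcal C$ and depends on the same variables. For (R) this holds because the $F_y$ are commuting involutions, and for (P) by ellipticity on a torus.

For $f\in\mathcal C$ on the ring, let $u=(\lambda-L)^{-1}f$ and let $\nu$ be the spectral measure of the stationary process $f(t)$. Then

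$$G_f(\lambda):=\operatorname{Re}\langle f,u\rangle=\lambda\|u\|^2+\gamma\|u\|_1^2=\int\frac{\lambda\,d\nu(\Omega)}{\lambda^2+\Omega^2}.\tag{5}$$

Since $\min(1,4/x^2)\le5/(1+x^2)$, we also have the standard bound (cf. [14])

$$\mathbb E\Big|\int_0^tf\,dt'\Big|^2=\int\frac{4\sin^2(\Omega t/2)}{\Omega^2}\,d\nu\le5T\,G_f(1/T),\qquad t\le T.\tag{6}$$

The forces are bounded with all their derivatives, so $e^{tL}$ preserves $\mathcal C$. We may therefore compute as if $u\in\mathcal C$. Each estimate is made for $\int_0^se^{-\lambda t}e^{tL}f\,dt$, which solves the resolvent equation up to an error that vanishes in $L^2$ as $s\to\infty$.

The mechanism behind (4) is an exact local identity. It shows that even a distant noisy junction relaxes every action difference. We obtain it from iterated brackets in the manner of Hörmander, as used for oscillator chains in [15].

**Lemma 1.** *On $\mathbb Z$, every $\omega_n$ belongs to $\mathcal N=A\mathcal C+M\mathcal C$.*

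*Proof.* For (P) we have $\langle c\rangle=E\langle s^2\rangle>0$ and

$$\langle c\rangle\,\omega_n=As_n-(c_n-\langle c\rangle)\,\omega_n ,\tag{7}$$

and $\Pi$ annihilates the last term.

For (R), let $\mathcal V$ be the set of vector fields $V$ with finitely many nonzero coefficients, all in $\mathcal C$, such that $V^*\mathcal C\subset\mathcal N$. This set is closed under sums, multiplication by elements of $\mathcal C$, and brackets. It is closed under $[A,\cdot\,]$ because $[A,V]^*=AV^*-V^*A$.

For $y\in\mathcal Y$ we have $F_yAF_y=A-2A_y$. Hence $2A_ya=A(1-F_y)a+(1-F_y)AF_ya$, and $A_y\in\mathcal V$.

Suppose that two consecutive fields, say $A_{-1}$ and $A_0$, lie in $\mathcal V$. We show that $A_1\in\mathcal V$ and $\omega_0\in\mathcal N$. The lemma then follows by induction from a noisy pair. Define

$$X=s_0\partial_1-s_1\partial_0,\qquad Y=\omega_0\partial_1-Es_1\eta_0,\qquad Z=\omega_0\eta_1-\omega_1\eta_0 .$$

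Using $\eta_n\omega_n=2$ and $\eta_n\omega_{n\pm1}=-1$, one finds

$$\begin{gathered}[A_0,A_1]=EX,\qquad [A_0,X]=c_0Y,\qquad \omega_0X+s_1A_0=s_0Y,\\ [A_1,Y]=Ec_1Z,\qquad [X,Z]=0,\qquad [Y,Z]=2A_1+Y.\end{gathered}\tag{8}$$

The fields $V=A_0$ and $V=Y$ commute with $A_n$ for $|n|\ge2$. So whenever such a $V$ is in $\mathcal V$, so is $[A_1,V]=[A-A_{-1}-A_0,V]$. The first line of (8) therefore gives $X\in\mathcal V$, and then $Y\in\mathcal V$ since $c_0^2+s_0^2=1$. The second line gives $c_1Z\in\mathcal V$.

The ideal $\{a\in\mathcal C:aZ\in\mathcal V\}$ is invariant under $X$, because $[X,aZ]=(Xa)Z$. It contains $c_1$, hence $s_0s_1=-Xc_1$, and hence $s_1^2c_0=s_0^2c_1-X(s_0s_1)$. It therefore contains

$$1=c_1^2+(s_0s_1)^2+c_0\cdot s_1^2c_0 .$$

Thus $Z\in\mathcal V$, and the last identity in (8) gives $A_1\in\mathcal V$. Finally $Z^*=-Z$ and $Z(\omega_0+2\omega_1)=3\omega_0$, so $\omega_0\in\mathcal N$. ∎

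*Proof of Theorem 1.* Take $f=\tilde p_0$ in (5), write $G=G_f(\lambda)$ with $\lambda\le1$, and put $\ell=\min(N,\lceil\lambda^{-1/2}\rceil)$. We claim that $G\asymp\ell$.

Since $L^*=-A-\gamma M$, Lemma 1 gives $\omega_n=-L^*a_n+Mb_n$. The functions $a_n,b_n$ can be chosen centred, local and $m$-periodic in $n$, and the identity then holds on all large rings. Locality and $\|Lu\|\le2$ yield, for any coefficients $\psi(n)$,

$$\Big|\Big\langle u,\sum_n\psi(n)\omega_n\Big\rangle\Big|\le C\|\psi\|_{2}\,(1+\sqrt G).$$

Apply this to

$$\tilde p_0=\frac1\ell\sum_{n=0}^{\ell-1}\tilde p_n-\sum_{n=0}^{\ell-1}\Big(1-\frac{n+1}\ell\Big)\omega_n .$$

The first sum vanishes if $\ell=N$. Otherwise its product with $u$ is at most $\sqrt{G/\lambda\ell}\le\sqrt{G\ell}$. Hence $G\le C\sqrt\ell\,(1+\sqrt G)$, and so $G\le C\ell$.

For the converse, start from the tent $(1-4|n|/\ell)_+$. Replace it by its maximum on each run of sites between noisy junctions, and subtract its mean. For large $N$ the resulting profile $\phi$ satisfies

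$$\phi(0)\ge\tfrac14,\qquad \|\phi\|_2^2\le C\ell,\qquad \|\nabla\phi\|_2^2\le C/\ell .$$

For $U=\sum\phi(n)p_n$ we have $MU=0$ and $AU=-E\sum_y(\phi(y+1)-\phi(y))s_y$. Only noisy junctions occur in this sum, and for them $\Pi s_y=0$. Therefore

$$\tfrac14\le\langle\tilde p_0,U\rangle=\langle u,(\lambda+A)U\rangle\le\lambda\|u\|\,\|\phi\|_2+C\|u\|_1\|\nabla\phi\|_2\le C\sqrt{G/\ell}.$$

This proves the claim. Equivalently, $\lambda G\asymp\sigma(\lambda):=\min(\sqrt\lambda,N\lambda)$, and (6) gives the upper bound in (4).

By (5), $\nu([-a,a])\le C\sigma(a)$ for all $a>0$. Also $\sigma(Ba)\le B\sigma(a)$ for $B\ge1$. Summing over dyadic shells, the frequencies $|\Omega|>B\lambda$ contribute at most $C\sigma(\lambda)/B$ to $\lambda G$. For a large fixed $B$ we conclude that $\nu([-B\lambda,B\lambda])\ge\sigma(\lambda)/C$. Now take $\lambda=1/(BT)$ and use $\mu_2(T)\ge\frac12\nu([-1/T,1/T])$. ∎

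For phase noise the bounds can be replaced by exact asymptotics. Below, $k$ runs over $(2\pi/N)\mathbb Z\cap(-\pi,\pi]$, and $\varphi(x)=2(x-1+e^{-x})/x^2$.

**Theorem 2.** *For (P) and any $E,\gamma>0$, the constant $D$ defined in (15) is positive and finite. Uniformly in $N\ge N_0$ and $n$, as $t,T\to\infty$,*

$$\mathbb E\,\tilde p_n(t)\tilde p_0(0)=\frac1N\sum_{k\ne0}e^{ikn-Dk^2t}+o(t^{-1/2}),\tag{9}$$

$$\mu_2(T)=\frac1N\sum_{k\ne0}\varphi(Dk^2T)+o(T^{-1/2}).\tag{10}$$

*If $T\to\infty$ with $T/N^2$ bounded, then $\bar p_T/\sqrt{\mu_2(T)}$ converges in law to a standard Gaussian.*

For $1\ll t,T\ll N^2$ this gives the tails conjectured in [3], with their amplitudes:

$$\mathcal R(t)\sim\frac1{\sqrt{4\pi Dt}},\qquad\mu_2(T)\sim\frac4{3\sqrt{\pi DT}} .\tag{11}$$

If $N\to\infty$ with $DT/N^2\to\tau\in(0,\infty)$, we obtain the master curve

$$N\mu_2(T)\to2\sum_{l\ge1}\varphi(4\pi^2l^2\tau).\tag{12}$$

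Its asymptotes are $4/(3\sqrt{\pi\tau})$ and $1/(6\tau)$, and they meet at $\tau=\pi/64$. Reference [3] reads $T_D$ off the intersection of the two trends. For (12) this prescription gives $T_D=\pi N^2/(64D)$.

The proof uses the reflection $\mathcal J:r\mapsto-r$ of all angles. We call functions even or odd with respect to it and write $u=u_++u_-$. The operator $A$ reverses parity and $M$ preserves it, so $L^*=\mathcal JL\mathcal J$. On odd functions $M\ge\kappa$, where $\kappa>0$ is the spectral gap of $\partial_0^*\partial_0$.

If $f$ is even and $\lambda\le1$, the odd part of the resolvent equation reads $Au_+=(\lambda+\gamma M)u_-$. Hence

$$\|Au_+\|_{-1}\le C\|u\|_1 .\tag{13}$$

For a centred local function $f$ with translates $\tau_nf$, put $\hat f=N^{-1/2}\sum_ne^{ikn}\tau_nf$. We write $\hat p_k$, or simply $\hat p$, for the transform of $p_0$, and set $S_k(t)=\langle\hat p,e^{tL}\hat p\rangle$. Note that $\hat\omega=(e^{-ik}-1)\hat p$. We first control all wave numbers at once.

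**Lemma 2.** *For $k\ne0$ and $\lambda\le1$,*

$$G_{\hat p}(\lambda)\le C/k^2,\qquad|S_k(t)|\le C/(k^2t).\tag{14}$$

*Proof.* Let $u=(\lambda-L)^{-1}\hat p$. By (7) and (13), $|\langle u,\hat\omega\rangle|\le C\|u\|_1$. So $G_{\hat p}\le C\sqrt{G_{\hat p}}/|k|$, which is the first bound.

For $v_t=e^{tL}\hat p$, the identity $L^*=\mathcal JL\mathcal J$ gives

$$S_k(2t)=\langle\mathcal Jv_t,v_t\rangle=\|v_t\|^2-2\|(v_t)_-\|^2 .$$

The odd part is controlled by the dissipation:

$$\int_0^\infty\|(v_t)_-\|^2dt\le\frac1\kappa\int_0^\infty\|v_t\|_1^2dt\le\frac1{2\gamma\kappa}.$$

Taking Laplace transforms and letting $\lambda\to0$, we get $\int_0^\infty\|v_t\|^2dt\le C/k^2$. Since $\|v_t\|$ is nonincreasing, $|S_k(2t)|\le\|v_t\|^2\le C/(k^2t)$. ∎

At small $k$ we must replace the Josephson current $j=Es_0=\partial_0^*1$ by $D\omega_0$, up to a time derivative. This is the aim of Varadhan's nongradient method [16]. The splitting by parity below resembles the variational principles of [17].

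For centred $f,f'\in\mathcal C$ on $\mathbb Z$, let $\Gamma_f=\sum_n\tau_nf$, a formal sum, and let $\langle\!\langle f,f'\rangle\!\rangle=\sum_n\langle f,\tau_nf'\rangle$. To each centred even $g\in\mathcal C$ associate

$$w=(\gamma M)^{-1}(j+Ag),\qquad\chi=g+w,\qquad\zeta=Aw-\gamma Mg,\qquad\xi[g]=\partial_0\Gamma_\chi .$$

Here $w$ is odd, $\zeta$ is even, and $L\chi=\zeta-j$. Define

$$D=\inf_g\gamma\|\xi[g]\|^2=\inf_g\Big\{\gamma\langle\!\langle g,Mg\rangle\!\rangle+\gamma^{-1}\langle\!\langle j+Ag,M^{-1}(j+Ag)\rangle\!\rangle\Big\}.\tag{15}$$

The functions $\xi[g]$ form an affine subspace of $L^2$. Let $\xi$ be the point of least norm in its closure. For even $f$, integration by parts gives

$$\langle\!\langle\zeta,f\rangle\!\rangle=-\gamma\langle\xi[g],\xi[f]-\xi[0]\rangle,\qquad\langle\xi[g]\rangle=\gamma\langle\xi[g],\xi[0]\rangle .$$

Since $\xi$ is orthogonal to differences of points of the subspace, it follows that

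$$\langle\xi\rangle=D,\qquad\langle\!\langle\zeta,f\rangle\!\rangle\to0\ \text{ as }\ \xi[g]\to\xi .\tag{16}$$

On the ring we measure an even function $f$ by

$$[f]=\sup_{u\in\mathcal C\text{ even}}\frac{|\langle u,f\rangle|}{\big(k^2\|u\|^2+\|u\|_1^2+\|Au\|_{-1}^2\big)^{1/2}} .$$

By the Cauchy–Schwarz inequality, for even $f$ and odd $f'$, $f_n$,

$$[f]\le\frac{\|f\|}{|k|},\quad[Mf]\le\|f\|_1,\quad[Af']\le\|f'\|_1,\quad\Big[\sum_n\partial_n^*f_n\Big]^2\le\sum_n\|f_n\|^2 .\tag{17}$$

All limits $k\to0$ below are uniform in $N$, which is at least $2\pi/|k|$. The next lemma is a Boltzmann–Gibbs principle in the sense of [18].

**Lemma 3.** *If $f\in\mathcal C$ is even and centred, then $[\hat f-\langle\!\langle f,p_0\rangle\!\rangle\hat p]=o(1/|k|)$.*

*Proof.* We may assume $\langle\!\langle f,p_0\rangle\!\rangle=0$. Let $\mathcal N_+$ be the even part of $\mathcal N$. By (17), $[\hat f]$ stays bounded if $f\in\mathcal N_+$, while $\limsup k^2[\hat f]^2\le\langle\!\langle f,f\rangle\!\rangle$ for every $f$. So it suffices to approximate $f$ by elements of $\mathcal N_+$ in this seminorm.

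We have $f-\Pi f\in\mathcal N_+$, and $\Pi f$ can be approximated by truncating its Hermite expansion in the momenta. For a polynomial $a(p)$,

$$\Pi A(s_na)=\langle c\rangle(\delta_{n+1}^*-\delta_n^*)a,\qquad\delta_n^*=p_n-\delta_n .$$

Modulo $\mathcal N_+$, the index $n$ in a Hermite monomial $\delta_n^*a$ can therefore be moved to any site. The linear terms then cancel, since their coefficients add up to zero.

A monomial of higher degree has $\langle a\rangle=0$. It can be replaced by $K^{-1}\sum_yp_ya$, with $y$ running over $K$ sites to the right of the support of $a$. The product $\langle p_ya,\tau_n(p_{y'}a)\rangle$ vanishes unless $y=y'+n$ and $|n|$ is bounded. The squared seminorm is thus $O(1/K)$. ∎

**Lemma 4.** *With $C$ independent of $g$,*

$$\limsup_{k\to0}\,[\hat\zeta-D\hat\omega]\le C\,\|\xi[g]-\xi\| .$$

*Proof.* We localize by conditional expectations, as in [16,19]. The box has the size of the wavelength and ends on noisy variables. Put

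$$\ell=\lfloor1/|k|\rfloor,\qquad z=\sum_{n=0}^{\ell-1}e^{-ikn},$$

so that $|z|\ge\ell/2$ and $z\hat\omega=(e^{-ik\ell}-1)\hat p$. Let $\mathsf Q$ be the conditional expectation given $r_0,p_1,r_1,\dots,p_\ell,r_\ell$. Take a second function $g'$, with $w',\chi',\zeta'$ defined as above and $\|\xi[g']-\xi\|\le1$. Set $d=\|\xi[g']-\xi[g]\|$.

The operator $\mathsf Q$ commutes with $M$. In the representation $A=\sum_n(\eta_n^*\partial_n-\partial_n^*\eta_n)$, it fails to commute only with the two terms that couple $r_\ell$ to $p_{\ell+1}$ and $r_0$ to $p_0$. Computing these two commutators gives the exact identity

$$A\mathsf Q\Gamma_{w'}-\gamma M\mathsf Q\Gamma_{g'}=\mathsf Q\Gamma_{\zeta'}+B_{\ell,\ell+1}-B_{0,0},\tag{18}$$

$$B_{x,y}=p_y\,\mathsf Q\,\partial_x\Gamma_{w'}+\partial_x^*\,\mathsf Q(p_y\Gamma_{w'}).$$

All sums here are finite. For small $k$, all terms involve fewer than $N/2$ consecutive sites. We place (18) on the ring, Fourier transform it and divide by $z$. In what follows, $o(1)$ may depend on $g$ but not on $g'$.

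*The left side.* Any local $f$ satisfies $\|\hat f\|_1\le\sum_n\|\partial_nf\|$. For $f=\mathsf Q\Gamma_{\chi'-\chi}$ this is at most $(\ell+1)d$. For $f=\mathsf Q\Gamma_\chi-\sum_{n=0}^{\ell-1}\tau_n\chi$ it is bounded, since only translates near the ends of the box contribute. Thus

$$\big\|z^{-1}\widehat{\mathsf Q\Gamma_{\chi'}}-\hat\chi\big\|_1\le Cd+o(1).$$

By (17), the left side equals $\hat\zeta$ up to an error $Cd+o(1)$ in $[\,\cdot\,]$.

*The second term of $B_{x,y}$.* The function $\mathsf Q(p_y\Gamma_{w'})$ is odd. By the gap, its squared norm is at most $\kappa^{-1}(\ell+1)\|\xi[g']\|^2$. By the last bound in (17), its contribution is $O(\ell^{-1/2})$.

*The first term of $B_{x,y}$.* Distinct translates of this term are orthogonal, because one of the two factors $p_y$ lies outside the support of the other translate. So replacing $w'$ by $w$ costs at most $d/|kz|\le Cd$.

After this replacement, and for large $\ell$, the two terms are $\tau_\ell f_R$ and $f_L$ with fixed even centred functions $f_R,f_L\in\mathcal C$. They satisfy

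$$\langle\!\langle f_R,p_0\rangle\!\rangle=\langle\!\langle f_L,p_0\rangle\!\rangle=\langle\partial_0\Gamma_w\rangle=\langle\xi[g]\rangle .$$

By Lemma 3 their joint contribution is $z^{-1}\langle\xi[g]\rangle(e^{-ik\ell}-1)\hat p=\langle\xi[g]\rangle\hat\omega$, up to $o(1)$.

*The remaining term.* Fix $k$, $N$ and an even test function $u$, and let $\xi[g']\to\xi$. By (16),

$$\langle u,\tau_n\mathsf Q\Gamma_{\zeta'}\rangle=\langle\!\langle\mathsf Q\tau_{-n}u,\zeta'\rangle\!\rangle\to0 .$$

Hence $[\hat\zeta-\langle\xi[g]\rangle\hat\omega]\le C\|\xi[g]-\xi\|+o(1)$. The lemma follows from $\langle\xi\rangle=D$ and $[\hat\omega]\le1$. ∎

*Proof of Theorem 2.* Fix $K\ge1$ and put $f=\hat\zeta-D\hat\omega$. For small $k$, (5) and (13) give $G_f(k^2/K)\le C_K[f]^2$. Since $L\hat p=(1-e^{ik})\hat j$,

$$L\big(\hat p+(1-e^{ik})\hat\chi\big)=-D|1-e^{ik}|^2\hat p+(1-e^{ik})f .$$

Itô's formula, (6) and Lemma 4 now yield

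$$\hat p_k(t)=\hat p_k(0)-Dk^2\int_0^t\hat p_k\,dt'+\mathcal M_k(t)+\rho_k(t),\tag{19}$$

where

$$d\mathcal M_k=\sqrt{2\gamma}\,(1-e^{ik})\sum_n\partial_n\hat\chi\,dW_n,\qquad\limsup_{k\to0}\,\sup_{t\le K/k^2}\|\rho_k(t)\|\le C_K\|\xi[g]-\xi\| .$$

Multiply (19) by $\overline{\hat p_k(0)}$ and take expectations. The martingale drops out, and $g$ is arbitrary. Therefore

$$\sup_{t\le K/k^2}|S_k(t)-e^{-Dk^2t}|\to0\qquad(k\to0).\tag{20}$$

Comparing (20) with (14) for large $K$ shows that $D>0$. Taking $g=0$ in (15) shows that $D<\infty$.

The left side of (9) equals $N^{-1}\sum_{k\ne0}e^{-ikn}S_k(t)$. At most $N\sqrt{K/t}$ nonzero modes have $k^2t\le K$, and by (20) they contribute an error $o(t^{-1/2})$. By (14), the other modes contribute at most $C/\sqrt{Kt}$ to either side of (9). Letting $K\to\infty$ proves (9), and (10) follows from (3).

It remains to prove the Gaussian limit. We have $T\bar p_T=N^{-1/2}\sum_{k\ne0}\int_0^T\hat p_k\,dt$, whose variance is of order $T^{3/2}$ by (4). Different modes are orthogonal by translation invariance. By (6) and (14), those with $k^2T>K$ contribute a variance of at most $CT^{3/2}/\sqrt K$.

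For the other modes, solve (19). With $\theta_k(t)=\int_0^te^{-Dk^2t'}dt'\le t$,

$$\int_0^T\hat p_k\,dt=\theta_k(T)\hat p_k(0)+\int_0^T\theta_k(T-t)\,d\mathcal M_k+\int_0^Te^{-Dk^2(T-t)}\rho_k(t)\,dt .$$

The last terms contribute a variance of at most $C_KT^{3/2}(\|\xi[g]-\xi\|+o(1))^2$. The first terms add up to a Gaussian variable. The middle terms add up to a stochastic integral with quadratic variation

$$2\gamma\int_0^T\sum_n\Big(\sum_x\psi_t(x)\,\partial_n\tau_x\chi\Big)^2dt,\qquad\psi_t(x)=\frac1N\sum_{0<k^2T\le K}(1-e^{ik})\theta_k(T-t)e^{ikx}.$$

The weights are real and deterministic, with $|\psi_t|\le K$ and $\sum_x\psi_t(x)^2\le K^{3/2}T^{1/2}$. At each time the summands labelled by $n$ have a finite range of dependence. Their sum therefore has variance at most $C_g\sum_x\psi_t(x)^4=O(T^{1/2})$.

So the quadratic variation fluctuates by $O(T^{5/4})=o(T^{3/2})$. By the martingale central limit theorem, the stochastic integral divided by $T^{3/4}$ is asymptotically Gaussian and independent of the initial data. Let $\xi[g]\to\xi$ and then $K\to\infty$ to conclude. ∎

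Formula (15) also tells us how $D$ behaves near the integrable limit.

**Theorem 3.** *For (P) and every $\gamma>0$, with an absolute constant $C$,*

$$\frac{\gamma}{2(\gamma^2+2)}\le\liminf_{E\to0}\frac D{E^2}\le\limsup_{E\to0}\frac D{E^2}\le\min\Big(C\sqrt\gamma,\ \frac1{2\gamma}\Big).\tag{21}$$

*Proof.* For even $g$ we have $\langle\!\langle g,\omega_0\rangle\!\rangle=0$, so (7) gives

$$\langle c\rangle=\langle\!\langle j+Ag,s_0\rangle\!\rangle+\langle\!\langle g,(c_0-\langle c\rangle)\omega_0\rangle\!\rangle .$$

The Cauchy–Schwarz inequality, $\langle\omega_0^2\rangle=2$ and (15) then give

$$\langle c\rangle^2\le D\big(\gamma\langle c^2\rangle+2\gamma^{-1}\|c_0-\langle c\rangle\|_{-1}^2\big).$$

As $E\to0$, each of $\langle c\rangle/E$, $\langle c^2\rangle$ and $\|c_0-\langle c\rangle\|_{-1}^2$ tends to $1/2$. This proves the lower bound.

For the upper bound take, up to centring,

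$$g=\psi(\omega_0)+\frac{Ec_0\,\omega_0\,v}{\omega_0^2+\gamma^2},\qquad v=1+\psi'(\omega_{-1})-2\psi'(\omega_0)+\psi'(\omega_1).$$

Up to translating individual terms, $j+Ag=Es_0v\gamma^2/(\omega_0^2+\gamma^2)+O(E^2)$. Inserting this in (15),

$$\limsup_{E\to0}\frac D{E^2}\le\frac12\Big\langle\frac{\gamma v^2}{\omega_0^2+\gamma^2}\Big\rangle .\tag{22}$$

The choice $\psi=0$ gives $1/(2\gamma)$. Alternatively, choose a smooth $\psi'$ with values in $[0,\frac12]$, equal to $\frac12$ for $|\omega|\le\sqrt\gamma$ and to $0$ for $|\omega|\ge2\sqrt\gamma$. The region $|\omega_0|>\sqrt\gamma$ then contributes $O(\sqrt\gamma)$. In the remaining region, $v$ vanishes unless $|\omega_1|$ or $|\omega_{-1}|$ is at most $2\sqrt\gamma$. The pairs $(\omega_0,\omega_{\pm1})$ have bounded densities and the Lorentzian has integral $\pi$, so this region also contributes $O(\sqrt\gamma)$. ∎

With $v=1$, the right side of (22) is the golden rule estimate. It stays positive as $\gamma\to0$ and is dominated by resonant junctions. The true coefficient of $E^2$ tends to zero, so isolated resonances cannot sustain transport by themselves. This agrees with the picture of [3], in which resonances have to migrate.

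By (21), the coefficient also vanishes as $\gamma\to\infty$. Near the integrable limit $D$ is therefore not monotone in $\gamma$, and strong phase noise delays ergodization relative to moderate noise. The kicks used in [3] change the actions directly, and Theorem 3 makes no statement about them.

In summary, the two decay regimes observed in [3] hold at every coupling once the currents through any periodic set of adjacent junction pairs are reversed at any positive rate. With phase noise, a single constant $D$ determines the correlation tail, the master curve and the limiting FTA distribution. These results require $\gamma>0$ and use the canonical ensemble, and our constants are not uniform as $\gamma\to0$ or $m\to\infty$. The conjecture for the strictly Hamiltonian chain thus remains open. So does the dependence of its diffusion coefficient on $E_J$, for which [6] points to a decay faster than any power. A further open question is whether the exact law (9) holds for sparse reversals.
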